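# Derived Picard groups of Fukaya categories of surfaces and graded gentle algebras over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the derived Picard group of the partially wrapped Fukaya category of every graded marked surface, and of every connected graded gentle algebra, over every field. This removes the hypotheses on the characteristic from a theorem of Opper, extends it to gentle algebras which are neither homologically smooth nor proper, and corrects the contribution of punctures with winding number zero. The Hochschild exponential is replaced by a normal form for twisting cochains. We also show that the graded marked surface is a complete derived invariant of an arbitrary graded gentle algebra.

## Introduction

The *derived Picard group* $\operatorname{DPic}(\mathcal C)$ of a dg or $A_\infty$-category is its group of automorphisms in the Morita homotopy category. Its elements are represented by invertible bimodules, or by $A_\infty$-autoequivalences of $\operatorname{Perf}(\mathcal C)$ [To, COS].

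We study this group for the partially wrapped Fukaya category $\operatorname{Fuk}(\Sigma)$ of a graded marked surface [HKK, Bo]. We allow *unmarked* boundary components, that is, components disjoint from the marked set. With this convention, the perfect derived category of every connected graded gentle algebra $A$ has the form $\operatorname{Fuk}(\Sigma_A)$. The algebra is homologically smooth exactly when $\Sigma_A$ has no unmarked component, and proper exactly when it has no fully marked component (*puncture*).

Opper [O25, Theorem A] described $\operatorname{DPic}(\operatorname{Fuk}(\Sigma))$ as a split extension of the graded mapping class group $\operatorname{MCG}_{\mathrm{gr}}(\Sigma)$. His theorem covers categories which are smooth *or* proper in characteristic zero, and those which are smooth *and* proper in odd characteristic. Later work on reconstruction [CW] and on closed surfaces [WZ] takes place in characteristic zero. Our main result has no such restrictions.

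A boundary component is *degenerating* if it has winding number zero and contains exactly one marked interval. We call the following surfaces *exceptional*:

- the disc with two marked intervals;
- an annulus with two punctures;
- an annulus with one degenerating component whose other component is degenerating, fully marked or unmarked.

Let $\operatorname{Aut}_1(\Bbbk[[t]])$ be the group of automorphisms with $t\mapsto t+O(t^2)$.

**Theorem A.** *Let $\Bbbk$ be any field and $\Sigma$ a non-exceptional graded marked surface. Suppose that $\Sigma$ has $d$ degenerating components and $u$ unmarked components of winding number zero. Then*
$$\operatorname{DPic}(\operatorname{Fuk}(\Sigma))\cong \mathcal N(\Sigma)\rtimes \operatorname{MCG}_{\mathrm{gr}}(\Sigma),\qquad \mathcal N(\Sigma)=\big(\Bbbk^{d}\times \operatorname{Aut}_1(\Bbbk[[t]])^{u}\big)\rtimes H^1(\Sigma,\Bbbk^\times).$$

The exceptional surfaces are settled in Proposition 7.1.

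For smooth algebras, the formula in [O25, Corollary 10.6(2)] contains a further additive group for each puncture of winding number zero. By Theorem A these factors do not occur. The discrepancy is already visible for the ungraded algebra $\Bbbk[x]$. Its derived Picard group is $(\Bbbk\rtimes\Bbbk^\times)\times\mathbb Z$, whereas that formula gives two additive factors.

**Corollary B.** *Let $\Bbbk$ be any field.*

1. *The wrapped Fukaya category of a punctured surface other than an annulus has derived Picard group $H^1(\Sigma,\Bbbk^\times)\rtimes\operatorname{MCG}_{\mathrm{gr}}(\Sigma)$.*
2. *If $A$ is a connected graded gentle algebra and $\Sigma_A$ is non-exceptional, then $\operatorname{DPic}(A)\cong\mathcal N(\Sigma_A)\rtimes\operatorname{MCG}_{\mathrm{gr}}(\Sigma_A)$.*

If $\operatorname{char}\Bbbk=p>0$ and $u\geq1$, the derived Picard group therefore contains the Nottingham group, and hence every finite $p$-group [Ca].

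**Theorem C.** *Over any field, $\operatorname{Fuk}(\Sigma)$ and $\operatorname{Fuk}(\Sigma')$ are triangle equivalent if and only if $\Sigma\cong\Sigma'$ as graded marked surfaces. In particular, $\Sigma_A$ is a complete derived invariant of an arbitrary connected graded gentle algebra.*

This was known for finite-dimensional ungraded algebras [APS, O19] and for smooth graded algebras [JSW]. In characteristic different from $2$ it was also known for proper algebras and punctured surfaces [O25].

We follow the three steps of [O19, O25]: geometrisation, splitting, and computation of the kernel. Since [O25] excludes characteristic $2$ and algebras which are neither smooth nor proper, we derive the first step afresh from the classification of objects in [HKK]. Crossings are detected by counting the ends of mapping cones, and no rigidity theorem for arc complexes is needed. For the kernel, we write down an explicit family of twisting cochains and show that every twisting cochain with suitable linear part is conjugate to a member of it. We do not address whether every triangle autoequivalence comes from the derived Picard group.

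**Structure of the paper.** Section 1 contains background. Sections 2 and 3 show that equivalences preserve arc systems and prove Theorem C. Section 4 treats the mapping class group action. Sections 5 and 6 compute the kernel. Section 7 proves Theorem A and treats the exceptional surfaces.

## 1. Reminder on Fukaya categories and graded gentle algebras

Throughout, $\Bbbk$ is a field, functors are $\Bbbk$-linear, and paths are composed from right to left.

### 1.1. Marked surfaces and arc systems

A **graded marked surface** consists of a compact connected oriented surface $\Sigma$, a compact one-dimensional submanifold $\mathcal M\subseteq\partial\Sigma$, and a line field $\eta$. The components of $\mathcal M$ are marked intervals and punctures. The intervals of $\partial\Sigma\setminus\mathcal M$ are the **boundary segments**. The surface is **punctured** if $\mathcal M=\partial\Sigma$. We write $\omega(B)$ for the winding number of a boundary component.

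An isomorphism is an orientation preserving diffeomorphism $f$ respecting the marked sets, together with a homotopy class of homotopies from $f^*\eta'$ to $\eta$. The isotopy classes of automorphisms form $\operatorname{MCG}_{\mathrm{gr}}(\Sigma)$. Isotopies preserve $\mathcal M$ only as a set.

An **arc** is a homotopy class of unoriented paths with end points in $\mathcal M$ which cannot be homotoped into $\mathcal M$. We always assume that $\Sigma$ contains an arc. A **boundary arc** is one represented by a boundary segment. An arc is **rigid** if it cannot be homotoped into a degenerating component.

An **arc system** $\Gamma$ is a set of arcs with disjoint simple representatives, which we take to be graded. It cuts $\Sigma$ into **faces**. It is **full** if every face is one of the following:

- a disc without boundary segment, called a **polygon**;
- a disc with one boundary segment;
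- an annulus without boundary segment, bounded on one side by an unmarked component.

In this case $\Gamma\cup\mathcal M$ is connected and carries $\pi_1(\Sigma)$. A full system is **formal** if it has no polygons, or equivalently if $\Gamma\cup\mathcal M\hookrightarrow\Sigma$ is a homotopy equivalence. If $\Sigma$ is not punctured, one obtains a formal system from a full one by repeatedly deleting an arc between a polygon and a face which is not a polygon.

### 1.2. The gentle algebra of an arc system

A **flow** is a non-constant path in $\mathcal M$ which follows the boundary orientation and runs from an end of an arc to an end of an arc. The identities and flows form a basis of a graded category $A_\Gamma$ with object set $\Gamma$, which we also regard as an algebra. Let $J$ be the ideal spanned by the flows.

The algebra $A_\Gamma$ is gentle. Its arrows are the irreducible flows, that is, the corners of the faces. Composable arrows satisfy $ba=0$ exactly when they meet their common arc at different ends. Conversely, every connected graded gentle algebra, finite-dimensional or not, is $A_\Gamma$ for a formal system on some surface $\Sigma_A$ [LP, OPS, PPP].

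A **path** will mean a flow or an identity. An **anti-path** is a possibly trivial word in the arrows in which all consecutive products vanish. We write $l(p)$ for the length and put $\|p\|=l(p)-|p|$. A non-trivial closed path or anti-path is **cyclic** if its square is again a path or an anti-path, respectively.

The corners of a face form an anti-path, which is cyclic unless the face has a boundary segment. If $B$ contains exactly one marked interval, let $p_B$ be the anti-path of the face containing its segment. Let $q_B$ be the path from the first to the last end on its interval. These are parallel. The usual formulas for winding numbers [HKK, LP] read
$$\|p_B\|+|q_B|=1\pm\omega(B),\qquad |z|=\pm\omega(m),\qquad \|c\|=\pm\omega(C),\qquad \|c'\|=2.\tag{1.1}$$
Here the path $z$ runs once around a puncture $m$, the anti-path $c$ once around an unmarked component $C$, and the anti-path $c'$ once around a polygon.

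### 1.3. Fukaya categories

The minimal $A_\infty$-category $\mathcal F(\Gamma)$ of [HKK] has underlying category $A_\Gamma$. If $a_1,\dots,a_n$ are the corners of an immersed polygon with sides in $\Gamma$, then
$$\mu^n(ba_n,\dots,a_1)=b,\qquad \mu^n(a_n,\dots,a_1b)=(-1)^{|b|}b$$
for paths $b$ with $ba_n\ne0$, respectively $a_1b\neq0$. There are no other higher products.

For an annulus with two punctures one defines $\operatorname{Fuk}(\Sigma)=\operatorname{Perf}(\Bbbk[x^{\pm1}])$, where $|x|$ is the winding number. We exclude this surface except in the proofs of Theorem C and Proposition 7.1. For surfaces without unmarked components we use the following results, which hold over any field.

**(F1)** [HKK, Section 3] An inclusion of full arc systems is a Morita equivalence, and $\operatorname{Fuk}(\Sigma)=\operatorname{Perf}\mathcal F(\Gamma)$ is independent of the full system $\Gamma$. Adding boundary segments to $\mathcal M$ replaces $\operatorname{Fuk}(\Sigma)$ by its quotient by the corresponding boundary arcs.

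**(F2)** [HKK, Section 4.1, Theorem 4.3] The indecomposable objects correspond bijectively to graded arcs $\gamma$ and to graded primitive loops with an indecomposable local system. We write $X_\gamma$ for the object of $\gamma$. The construction of these objects is independent of $\Gamma$ and compatible with the quotient functors.

In general, let $\Sigma^+$ be obtained by fully marking all unmarked components. We define $\operatorname{Fuk}(\Sigma)\subseteq\operatorname{Fuk}(\Sigma^+)$ as the thick subcategory generated by the arcs of $\Sigma$. If $\Gamma$ is full, every arc is a concatenation of arcs of $\Gamma$, so again $\operatorname{Fuk}(\Sigma)\simeq\operatorname{Perf}\mathcal F(\Gamma)$. For formal $\Gamma$ this is $\operatorname{Perf}(A_\Gamma)$.

### 1.4. Chords

Call the components of the lifted marked set in the universal cover of $\Sigma^+$ **vertices**. They are cyclically ordered. A **chord** $\langle a,b\rangle$ is an unordered pair of distinct vertices. The group $\pi_1(\Sigma)$ acts freely on chords, and the orbits are the arcs of $\Sigma^+$.

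We write $b<_ac$ if $a,b,c$ are in cyclic order. The orientation is chosen so that this means that there is a flow from $\langle a,b\rangle$ to $\langle a,c\rangle$.

Finitely many chords always lie in a disc composed of finitely many lifted faces. The Fukaya category of this disc is the derived category of a quiver of type $A$. By definition, $X_\gamma$ is the image of a lift $\tilde\gamma$ under the covering functor. Flows and polygons lift to the cover, so the familiar description of type $A$ gives the following.

**(C1)** $\operatorname{Hom}^\bullet(X_\gamma,X_\delta)=\bigoplus_{g\in\pi_1(\Sigma)}\operatorname{Hom}^\bullet(\tilde\gamma,g\tilde\delta)$, compatibly with composition.

**(C2)** $\operatorname{Hom}^\bullet(\langle a,b\rangle,\langle c,d\rangle)$ is one-dimensional if the labels can be chosen with $a\le c<b\le d<a$ in the cyclic order, and is zero otherwise. It is spanned by an identity, a flow, or a *crossing morphism* when all four vertices are distinct. Flows at a common vertex compose to flows.

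**(C3)** For two crossing chords, the degrees of the two crossing morphisms add up to $1$. Each cone is the direct sum of two opposite sides of the quadrilateral spanned by the chords, suitably graded. Both pairs of opposite sides occur.

## 2. Rigid arcs and crossings

### 2.1. Counting ends

The following functors are algebraic versions of microstalks. Their dimensions define rank functions in the spirit of [CL].

**Lemma 2.1.** *For each marked component $m$ of $\Sigma^+$ there is a shift-invariant homological functor $S_m$ from $\operatorname{Fuk}(\Sigma^+)$ to vector spaces over a field extension of $\Bbbk$, such that:*

1. *$S_m(X_\gamma)$ has a basis indexed by the ends of $\gamma$ on $m$;*
2. *for every arc system $\Gamma$, the $S_m$ are jointly faithful on $A_\Gamma$.*

*Proof.* Let $a$ be a lift of $m$. If $m$ is an interval, then $a$ has a successor $a^+$. Put $S_m=\operatorname{Hom}^\bullet(X_\beta,-)$, where $\beta$ is the boundary arc $\langle a,a^+\rangle$. By (C2), a chord receives a non-zero morphism from $\langle a,a^+\rangle$ exactly when it contains $a$. This gives (1).

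If $m$ is a puncture, fix a vertex $b\neq a$ and let $g$ generate the stabiliser of $a$, with $gb<_ab$. Let $X$ be the object of $\langle a,b\rangle$, and let $z\in\operatorname{End}^\bullet(X)$ be the flow from $\langle a,gb\rangle$ to $\langle a,b\rangle$. Put $S_m=\operatorname{Hom}^\bullet(X,-)\otimes_{\Bbbk[z]}\Bbbk(z)$. We have
$$\operatorname{Hom}^\bullet(X,X_\gamma)[z^{-1}]=\bigoplus_{h\in\pi_1(\Sigma)}\operatorname{colim}_n\operatorname{Hom}^\bullet(\langle a,g^nb\rangle,h\tilde\gamma).$$
For large $n$, the vertex $g^nb$ precedes any given vertex in the order $<_a$. Hence the summand of $h$ is one-dimensional if $a\in h\tilde\gamma$ and zero otherwise. Multiplication by $z$ permutes the non-zero summands freely, with one orbit for each end of $\gamma$ on $m$. This gives (1).

In these bases, a flow acts by a matrix with a single non-zero entry, whose position records the two ends of the flow. At a puncture this entry is a monomial in $z$. Different flows between the same ends have different exponents, and a flow from an end to itself has non-zero exponent. So flows and identities act linearly independently. ∎

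In particular, the only arcs of $\Sigma^+$ which lie in $\operatorname{Fuk}(\Sigma)$ are the arcs of $\Sigma$.

### 2.2. A categorical characterisation of rigid arcs

Call an indecomposable $Y\in\operatorname{Fuk}(\Sigma)$ **Calabi–Yau** if, for every indecomposable $Z\in\operatorname{Fuk}(\Sigma)$, the space $\operatorname{Hom}^\bullet(Y,Z)$ is finite-dimensional and
$$\dim\operatorname{Hom}^i(Y,Z)=\dim\operatorname{Hom}^{1-i}(Z,Y)\quad\text{for all }i.$$
The next lemma reflects the relative Calabi–Yau structure of [BD]. We give a direct proof.

**Lemma 2.2.** *The object $Y$ of a loop with local system is Calabi–Yau.*

*Proof.* Remove small intervals from the marked set of $\Sigma^+$ to obtain a surface $\bar\Sigma$ without punctures and with at least two marked intervals. It suffices to prove that, in $\operatorname{Fuk}(\bar\Sigma)$, the object $Y$ is Calabi–Yau and $\operatorname{Hom}^\bullet(X_\beta,Y)=0$ for all boundary arcs $\beta$. Indeed, $Y$ is then left and right orthogonal to the kernel of the quotient functor in (F1), so this functor preserves morphism spaces to and from $Y$.

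Write $\bar\Sigma$ as a simple branched cover of a disc with one marked interval. This is possible because a permutation of $n\ge2$ letters with $b$ cycles is, for each $g\geq0$, a product of $n+b+2g-2$ transpositions generating a transitive group. Join the marked interval to the branch values by disjoint paths. The arcs which doubly cover these paths form a formal system $\Gamma$. Its quiver is acyclic, since flows respect the order of the paths.

Suppose that the loop traverses $\gamma_1,\dots,\gamma_r\in\Gamma$ in cyclic order and that its local system has fibre $W$. Then $Y$ is a one-sided twisted complex $\bigoplus_j W\otimes\gamma_j[d_j]$. Its differential has one component for each $j\in\mathbb Z/r$. This component is an automorphism of $W$ tensored with the flow, in one direction or the other, between the terminal end of $\gamma_j$ and the initial end of $\gamma_{j+1}$.

Let $V_m$ be the graded $A_\Gamma$-module with basis the ends on $m$, on which a flow sends its starting end to its finishing end. Extend $V_m$ to twisted complexes. Then $\bigoplus_mV_mY$ is a direct sum of $r$ acyclic two-term complexes. For every twisted complex $Z$, the morphism complex $\hom(Y,Z)$ therefore embeds into the acyclic complex
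$$M(Y,Z)=\bigoplus_m\hom_\Bbbk(V_mY,V_mZ).$$

Let $s$ act on $\bigoplus_m V_mY$ by $1$ on terminal ends and by $-1$ on initial ends. It anticommutes with the differential. Hence $(f,f')\mapsto\operatorname{tr}(sf'f)$ is a perfect pairing of complexes $M(Y,Z)\otimes M(Z,Y)\to\Bbbk$. It vanishes on $\hom(Y,Z)\otimes\hom(Z,Y)$, because flows have no diagonal entries and the two entries of an identity cancel.

Two distinct ends on an interval are joined by a flow in exactly one direction, and each arc has two ends. Thus
$$\dim M(Y,Z)=\dim\hom(Y,Z)+\dim\hom(Z,Y).$$
So $M(Y,Z)/\hom(Y,Z)$ is dual to $\hom(Z,Y)$. Acyclicity now gives $\operatorname{Hom}^i(Y,Z)\cong\operatorname{Hom}^{1-i}(Z,Y)^*$.

Finally, in $\Gamma\cup\{\beta\}$ one end of $\beta$ is first on some interval $m$, and the other end is last on its interval. No higher product contributes to the differential of $\hom(\beta,Y)$. Such a product would require $\beta\notin\Gamma$, a polygon with side $\beta$, and a flow continuing beyond the last end. Hence, up to shift and signs, $\hom(\beta,Y)$ is $V_mY$, and it is acyclic. ∎

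**Proposition 2.3.** *The indecomposable objects which are not Calabi–Yau are exactly the rigid graded arcs.*

*Proof.* By Lemma 2.2 we only have to test arcs against arcs. An arc ending on a puncture is rigid and has infinite-dimensional endomorphism ring. For any other arc $\gamma$, all the relevant morphism spaces are finite-dimensional, and by (C3) we may ignore crossing morphisms.

Suppose that $X_\gamma$ is Calabi–Yau. Its identity must be matched by a flow of degree $1$ from $\gamma$ to itself. So both ends lie on one interval $m$, contained in a boundary component $B$. If $B$ contained another marked interval, the boundary arc which is first at $m$ would have two flows to $\gamma$ and none from it. Thus $m$ is the only one.

Lift $\gamma$ to $\langle a,ha\rangle$ with $ha<_ah^{-1}a$. Let $g$ be the deck transformation taking $a$ to its successor. Assume that $h$ is not a power of $g$, and let $\delta$ be the arc of $\langle a,gha\rangle$. Its two lifts at $a$ lead to $gha$ and to $h^{-1}g^{-1}a$.

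For a hyperbolic metric with geodesic boundary, $g$ is a translation along the boundary line through $a$. It therefore moves all vertices off this line backwards, so $gha<_aha$. Also $h^{-1}g^{-1}a$ is the predecessor of $h^{-1}a$. Hence there are at least three flows from $\delta$ to $\gamma$ and at most one back, a contradiction.

So $h=g^n$ with $n\geq1$. Closing up $\gamma$ along its flow gives the loop running $n$ times around $B$, so the flow has degree $1\pm n\omega(B)$. Thus $B$ is degenerating and $\gamma$ is not rigid.

Conversely, let $B$ be degenerating and let $\gamma_n$ be the arc of $\langle a,g^na\rangle$. Its flow to itself has degree $1$ and matches the identity. If $\delta\notin\{\gamma_1,\dots,\gamma_n\}$, every end of $\delta$ on $m$ lies between the two ends of $\gamma_n$. It splits this flow into flows $\gamma_n\to\delta\to\gamma_n$, whose degrees add up to $1$. For $\delta=\gamma_j$ with $j<n$, exchange the roles of the two arcs. ∎

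### 2.3. Crossings

**Proposition 2.4.** *A triangle equivalence $\operatorname{Fuk}(\Sigma)\to\operatorname{Fuk}(\Sigma')$ sends arc systems of rigid arcs to arc systems of rigid arcs.*

*Proof.* A finite set of arcs is an arc system exactly when no two of their lifts cross. For rigid arcs, we claim that this is equivalent to the following condition: no non-zero homogeneous morphism between them has a cone which is the direct sum of two rigid arcs. By Proposition 2.3, equivalences preserve this condition.

If the arcs form an arc system and $f\ne0$, Lemma 2.1 gives
$$\sum_m\dim S_m(\operatorname{cone}f)=4-2\sum_m\operatorname{rk}S_m(f)\le2.$$
So the cone is not a sum of two arcs.

Suppose instead that two lifts cross. If each pair of opposite sides of their quadrilateral contained a non-rigid arc, two adjacent sides would be non-rigid. Three vertices would then lie on one lift of a degenerating component, and one of the diagonals would be non-rigid. Hence some pair of opposite sides consists of rigid arcs, and (C3) provides the required morphism. ∎

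## 3. Geometrisation and derived equivalence classification

**Lemma 3.1.** *Let $\Gamma,\Gamma'$ be full arc systems and $\phi\colon A_\Gamma\to A_{\Gamma'}$ an isomorphism of graded categories.*

1. *There is an isomorphism $a\mapsto a'$ of graded quivers with relations which agrees with $\phi$ on objects.*
2. *Suppose that $A_\Gamma$ is not the ungraded algebra $\Bbbk[x]$, and that no arrow which is a maximal path is parallel to another arrow of the same degree. Then one can arrange $\phi(a)\in\Bbbk^\times a'+J'^2$.*

*Proof.* Part (1) is clear for ungraded $\Bbbk[x]$, so exclude this algebra.

We first show that $\phi(J)=J'$. Only an arrow $x\colon\gamma\to\gamma$ of degree $0$ could be mapped outside $J'$. Since the quiver is connected, $x$ has product zero with some composable arrow. On the other hand, comparing terms of minimal length shows that an endomorphism in $\Bbbk^\times\mathrm{id}+J'$ has non-zero product with every composable non-zero morphism. So $\phi(x)\in J'$. The same applies to $\phi^{-1}$.

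Thus $\phi$ induces an isomorphism $\bar\phi\colon J/J^2\to J'/J'^2$. For $w\in J/J^2$, let $r(w)$ be the sum of the ranks of left and right multiplication by $w$, as maps $J/J^2\to J^2/J^3$. This function is preserved by $\bar\phi$.

There are at most two arrows with given source, target and degree. If there is only one, say $a$, define $a'$ by $\bar\phi(a)\in\Bbbk^\times a'$. If there are two, say $a$ and $b$, then $r(\lambda a+\nu b)=r(a)+r(b)$ for $\lambda\nu\ne0$. There are three cases.

- If $r(a),r(b)>0$, then $\Bbbk a$ and $\Bbbk b$ are the only lines in the span on which $r$ is not maximal. So $\bar\phi$ maps them to lines spanned by arrows $a',b'$.
- If $r(a)=0<r(b)$, we can label the arrows so that $r(a')=0$, $\bar\phi(a)\in\Bbbk^\times a'$ and $\bar\phi(b)\in\Bbbk^\times b'+\Bbbk a'$.
- If $r(a)=r(b)=0$, choose either bijection.

For every arrow $c$, the element $\bar\phi(c)$ is now a non-zero multiple of $c'$ modulo elements with $r=0$. Hence $c\mapsto c'$ preserves the relations. Under the hypothesis of (2), only the first case occurs. ∎

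**Lemma 3.2.** *Consider an isomorphism between the graded quivers with relations of two full arc systems. If it matches the corners of polygons with the corners of polygons, it is induced by an isomorphism of graded marked surfaces which matches the graded arcs.*

*Proof.* The relations determine which arrows are attached to the same end of an arc. We thus obtain a diffeomorphism between neighbourhoods of $\Gamma\cup\mathcal M$ and $\Gamma'\cup\mathcal M'$. Corresponding faces have the same type, so it extends to a diffeomorphism $f\colon\Sigma\to\Sigma'$.

The line fields $f^*\eta'$ and $\eta$ differ by a map $\Sigma\to\mathbb{RP}^1$. The gradings of $\gamma$ and $f(\gamma)$ lift this map to $\mathbb R$ over each $\gamma\in\Gamma$. Since the degrees of arrows are preserved, these lifts extend over $\Gamma\cup\mathcal M$. This set is connected and carries $\pi_1(\Sigma)$, so the lift extends to $\Sigma$. ∎

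Assume that $\Sigma$ is not the annulus with one degenerating and one unmarked component. Let $\Delta$ be maximal among arc systems of rigid arcs. The only simple non-rigid arcs are the boundary arcs of degenerating components. Adding them to $\Delta$ gives a maximal arc system. Its faces are triangles, discs cut off by a boundary arc, and annuli with a single side.

By our assumption, each added arc borders a triangle. No triangle has two such sides, since any two of its sides meet a common marked component. Consequently:

> $(*)$ The system $\Delta$ is full. Its polygons have three sides and its annular faces have one side. Its other faces have one side, or two if their segment lies on a degenerating component.

**Proposition 3.3.** *Let $\Sigma,\Sigma'$ be as above, let $F\colon\operatorname{Fuk}(\Sigma)\to\operatorname{Fuk}(\Sigma')$ be a triangle equivalence, and let $\Gamma$ be an arc system of rigid arcs on $\Sigma$. Then there is an isomorphism $f\colon\Sigma\to\Sigma'$ with $F(X_\gamma)\cong X_{f(\gamma)}$ for all $\gamma\in\Gamma$.*

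*Proof.* Extend $\Gamma$ to a maximal system $\Delta$ of rigid arcs. By Proposition 2.4, applied to $F$ and $F^{-1}$, its image $\Delta'$ is again such a system. Lemma 3.1(1) gives an isomorphism of the quivers. By $(*)$, a cyclic anti-path of corners bounds a polygon exactly when it has three corners. So Lemma 3.2 applies. ∎

*Proof of Theorem C.* Isomorphic surfaces have equivalent categories by construction. The converse follows from Proposition 3.3, apart from the two kinds of excluded annuli.

By $(*)$ and Proposition 2.3, the annulus with one degenerating and one unmarked component is the only surface all of whose indecomposable objects are Calabi–Yau.

For an annulus with two punctures there is, up to shift, a single indecomposable which is not Calabi–Yau. Its endomorphism ring $\Bbbk[x^{\pm1}]$ determines the winding number up to sign, and hence the graded annulus. This ring is not of the form $A_\Delta$, so no other surface has an equivalent category. ∎

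## 4. The action of the mapping class group

In Sections 4–6 the surface $\Sigma$ is non-exceptional. The following action goes back to [DK, HKK]; see also [O25, Section 7.1]. We recall the construction to show that it is independent of the characteristic.

**Proposition 4.1.** *There is a homomorphism $\alpha\colon\operatorname{MCG}_{\mathrm{gr}}(\Sigma)\to\operatorname{DPic}(\operatorname{Fuk}(\Sigma))$ with $\alpha(f)(X_\gamma)\cong X_{f(\gamma)}$ for all graded arcs. If $f$ preserves a full graded arc system $\Gamma$, then $\alpha(f)$ is represented by the induced permutation of the flows of $\mathcal F(\Gamma)$.*

*Proof.* We first work on $\Sigma^+$, with full arc systems containing all boundary arcs. Inclusions give Morita equivalences by (F1).

A change of gradings by integers $\sigma_\gamma$ also gives one, as follows. Model formal shifts by multiplying each $\mu^n$ by $(-1)^\sigma$, where $\sigma$ is the shift of the first object. Choose signs $s(h)$ for the ends, such that the product over the two ends of $\gamma$ is $(-1)^{\sigma_\gamma}$. Multiply $\mathrm{id}_\gamma$ by $(-1)^{\sigma_\gamma}$, and multiply a flow from an end $h$ of $\gamma$ to an end $h'$ by $(-1)^{\sigma_\gamma}s(h)s(h')$. By the formulas of Section 1.3 and $\mu^2(b,a)=(-1)^{|a|}ba$, this is a strict functor. Up to isomorphism it is independent of $s$, and it is compatible with inclusions and with iterated changes of grading.

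The poset of the underlying arc systems is contractible [Ha, HKK]. So any two of the categories $\mathcal F(\Gamma)$ are canonically Morita equivalent. Define $\alpha(f)$ as the isomorphism $\mathcal F(\Gamma)\cong\mathcal F(f\Gamma)$ followed by this equivalence. By (F2) it acts on arcs as stated, and hence it preserves $\operatorname{Fuk}(\Sigma)$.

For the last assertion, add to $\Gamma$ all boundary arcs, and join each unmarked component to all corners of its face. The resulting system on $\Sigma^+$ is invariant under $f$, up to the gradings of the new arcs. Compute $\alpha(f)$ with this system, taking $s=1$ on $\Gamma$. ∎

**Lemma 4.2.** *The group $\operatorname{MCG}_{\mathrm{gr}}(\Sigma)$ acts faithfully on the set of rigid graded arcs.*

*Proof.* Suppose that $f$ acts trivially, and let $\Delta$ be as in $(*)$. By the Alexander method [FM, Section 2.3], we may assume that $f$ preserves each arc of $\Delta$ as a set.

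If $f$ fixes one end, it fixes the other end of that arc and the neighbouring ends, and hence all ends. Then $f$ is isotopic to the identity. Since it also preserves gradings, it is trivial.

Otherwise $f$ exchanges the two sides of every arc. By $(*)$, the sides of a face admit no order preserving involution without fixed points. So no face is invariant, and $\Sigma=P\cup f(P)$ for any face $P$.

If $P$ has a boundary segment, then $\Sigma$ is the disc with two marked intervals or the annulus with two degenerating components. Both are excluded. Hence $P$ is an annulus or a triangle, and all arcs are rigid.

In both cases some chord determines a lift $\tilde P$ of $P$. For an annulus, take a diagonal of $\tilde P$. For a triangle, take the chord which crosses two sides of $\tilde P$ and no other lifted arc. A lift of $f$ preserves this chord, so $f(P)=P$, a contradiction. ∎

## 5. Hochschild cocycles and automorphisms of gentle algebras

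### 5.1. Adapted arc systems

If $\Sigma$ is punctured, we call an arc system **adapted** if all its faces are triangles. Otherwise we call it adapted if it is formal, consists of rigid arcs, and satisfies the following condition:

> If $B$ is degenerating and $p_B$ is a single arrow, then $l(q_B)\ge2$, and $q_{B'}$ is trivial for all other degenerating components $B'$.

Rigidity of the arcs means that $p_B$ is non-trivial for every degenerating $B$.

An adapted system satisfies the hypothesis of Lemma 3.1(2). Indeed, suppose that an arrow $a$ is a maximal path and that $b\neq a$ is parallel to it of the same degree. Then $(b,a)=(p_B,q_B)$ for some $B$, which is degenerating by (1.1). This contradicts the condition above.

**Lemma 5.1.** *Adapted arc systems exist.*

*Proof.* This is clear if there is no degenerating component. Otherwise, let $B_0$ be a degenerating component, unless $\Sigma$ is an annulus. In that case let $B_0$ be the other component, which has at least two marked intervals. Fix an interval $m_0\subseteq B_0$ and choose disjoint arcs as follows:

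- two arcs based at $m_0$ for each handle;
- one arc from $m_0$ to each puncture;
- for each remaining component $B\neq B_0$, an arc based at $m_0$ which encircles $B$, and inside it one arc from $m_0$ to each marked interval of $B$;
- in the case of the annulus, all but one of the boundary arcs of $B_0$.

This is a formal system. For degenerating $B\ne B_0$ we have $l(p_B)=2$ and $l(q_B)=0$. If $B_0$ is degenerating, the face containing its segment has at least two sides. If it has exactly two, these are two encircling arcs, and then $l(q_{B_0})\ge3$. ∎

From now on, $\Gamma$ is adapted and $A=A_\Gamma$.

### 5.2. Cocycles of degree one

Let $A^!$ be the graded category on the same quiver, with arrows $a^*$ of degree $1-|a|$, in which $b^*a^*=0$ exactly when $ba\ne0$ for composable arrows. It has a basis of elements $p^*$ of degree $\|p\|$, indexed by anti-paths. Let $\hat A^!$ be its completion with respect to length.

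A **pair** is an element $(p,q)=p^*\otimes q$ of $A^!\otimes A$, where $p$ is an anti-path and $q$ is a parallel path. Let $E^{n,l}$ be the span of the pairs with $l(p)=n$ and $l(q)=l$. Put
$$E=\prod_n\bigoplus_lE^{n,l},\qquad \xi=\sum_{a}(a,a),\qquad\partial=[\xi,-].$$
Products and completions are taken degreewise. Then $E$ is a graded algebra and $\xi^2=0$. The complex $(E,\partial)$ is the standard small Hochschild complex of a quadratic monomial algebra, with $n$ corresponding to the arity [Ba].

For each puncture $m$, choose an arrow $a_m$ on it, and let $z_m\in A$ be the sum of the flows running once around $m$. For each unmarked component $C$, choose a corner $a_C$ of its face, and let $t_C\in A^!$ be the sum of the anti-paths running once around that face. The elements $z_m$ and $t_C$ commute with all arrows.

The next lemma is part of the known computations of Hochschild cohomology [CSSS, O26, BSSWW]. We prove it in the form we need.

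**Lemma 5.2.** *Let $n\ge2$, or let $n=1$ and $l\ge2$. Modulo coboundaries, every cocycle of degree $1$ in $E^{n,l}$ is a linear combination of the following elements:*

1. *$(p_B,q_B)$, with $B$ degenerating;*
2. *$t_C^ra_C^*\otimes a_C$, with $C$ unmarked, $\omega(C)=0$ and $r\ge1$;*
3. *$a_m^*\otimes z_m^ra_m$, with $m$ a puncture, $\omega(m)=0$ and $r\ge1$;*
4. *$(c,\mathrm{id})$, with $c$ a cyclic anti-path and $\|c\|=1$.*

*Proof.* Let $L$ and $R$ denote left and right multiplication by $\xi$. We consider only pairs outside $E^{0,0}$. Each of $L$ and $R$ sends a pair to zero or, up to sign, to a pair, and is injective on the pairs which it does not kill.

Call a pair *left closed* if its entries are non-trivial and have the same last arrow. Define *right closed* using first arrows. Non-zero images of $L$ are left closed, and $L$ kills left closed pairs. In the given range, every left closed pair is $\pm Ly$ for a pair $y$. The same holds on the right.

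Call the pairs $(c,\mathrm{id})$, $(ca,a)$, $(\mathrm{id},z)$ and $(a,za)$ *periodic*, where $c$ is a cyclic anti-path and $z$ a cyclic path. They span a direct summand of the complex. The coboundaries $\partial(c,\mathrm{id})$ identify, up to sign, all pairs $(ca,a)$ of given length around a given face. The same holds at punctures. By (1.1), this summand contributes (2), (3) and (4).

A non-periodic pair $y$ has the following two properties.

(a) If $y$ is not left closed, neither is $Ry$.

(b) If $Ly\ne0$ and $Ry\neq0$, then $LRy\ne0$.

Both are clear if the two entries are non-trivial. If $y=(p,\mathrm{id})$, then $p$ starts and finishes at the same end of its arc, because it is not cyclic. The arrows added by $L$ and $R$ are attached to the other end, which gives (a) and (b). If $y=(\mathrm{id},q)$, then $q$ starts and finishes at different ends. The arrows added by $R$ and $L$ are attached to these two ends respectively, and (a) and (b) follow again.

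Now let $x$ be a cocycle consisting of non-periodic pairs. A left closed pair $\pm Ly$ in $x$ is cohomologous to $\pm Ry$. By (a), we may therefore assume that $x$ contains no left closed pair. By (a) again, $Lx$ and $Rx$ have no pair in common. So every pair in $x$ is killed by both $L$ and $R$.

If such a pair is right closed, say $\pm Ry$, then $Ly=0$ by (b), and the pair is a coboundary. For each remaining pair $(p,q)$, the anti-path $p$ is maximal, and $q$ joins the unused ends of its first and last arc. Thus $(p,q)=(p_B,q_B)$ for a component $B$ with one marked interval. By (1.1), $B$ is degenerating. ∎

### 5.3. Automorphisms

Suppose that $p_B$ is an arrow for a degenerating $B$; there is at most one such $B$. Let $\theta_\lambda$ be the automorphism of $A$ which sends $p_B$ to $p_B+\lambda q_B$ and fixes all other arrows. It is well defined and fixes $q_B$, because $Jq_B=q_BJ=0$ and $l(q_B)\geq2$. If there is no such $B$, put $\theta_\lambda=\mathrm{id}$.

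The following is a graded counterpart of a result of Ford [Fo]. It explains why punctures do not contribute to $\mathcal N(\Sigma)$.

**Proposition 5.3.** *Let $\phi$ be an automorphism of the graded category $A$ which fixes the objects and satisfies $\phi(a)\in a+J^2$ for all arrows. Then $\phi$ is the composite of some $\theta_\lambda$ and an inner automorphism.*

*Proof.* Let $\hat A$ be the $J$-adic completion. Choose series $v_m\in1+z\Bbbk[[z]]$ for the punctures of winding number zero. Define a continuous automorphism $\theta=\theta_{\lambda,v}$ of $\hat A$ by adding $(v_m(z_m)-1)a_m$ to $\theta_\lambda(a_m)$ for each such $m$.

Suppose that $\phi$ and $\theta$ agree on arrows modulo $J^l$, where $l\ge2$. Both $\sum a^*\otimes\phi(a)$ and $\sum a^*\otimes\theta(a)$ square to zero. Hence the leading term of their difference is a cocycle of degree $1$ in $E^{1,l}$. By Lemma 5.2, we can remove it by changing $\lambda$ and $v$ and conjugating by an element of $1+E^{0,l-1}$.

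In the limit, $\phi=\operatorname{Ad}(g)\circ\theta_{\lambda,v}$, where $g\in1+\hat J$ has degree zero and commutes with the identities of the objects. After composing with $\theta_{-\lambda}$, we may assume $\lambda=0$. It remains to show that $\phi$ is inner in $A$.

Write $J=\bigoplus_mJ_m$, where $J_m$ is spanned by the flows along the marked component $m$. These ideals annihilate each other. So $g=\prod_m g_m$ with $g_m\in1+\hat J_m$, and $\phi$ restricts to an automorphism of each $J_m$. Unless $m$ is a puncture of winding number zero, the degree zero part of $J_m$ is finite-dimensional and nilpotent, so $g_m^{\pm1}\in A$.

Let $m$ be such a puncture, carrying $N$ ends, and put $z=z_m$. Then $J_m[z^{-1}]\cong\operatorname{Mat}_N(\Bbbk[z^{\pm1}])$, so the centre of $J_m$ is $z\Bbbk[z]$. The element $\phi(z)=zv_m(z)$ must be a polynomial which generates this centre. Hence $v_m=1$.

Thus $\phi$ induces a $\Bbbk[z^{\pm1}]$-linear automorphism of the matrix algebra. Over a principal ideal domain such an automorphism is conjugation by a matrix $w\in\operatorname{GL}_N(\Bbbk[z^{\pm1}])$. Then $w=cg_m$ for a scalar $c\in\Bbbk((z))^\times$. After multiplying $w$ by a monomial, we have $c\in1+z\Bbbk[[z]]$.

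Now $w^{\pm1}$ lie in $1+\hat J_m$ and have Laurent polynomial entries, so they lie in $1+J_m$. Since $c$ is central, we may replace $g_m$ by $w$. ∎

## 6. The kernel in arbitrary characteristic

### 6.1. Rescalings

The quiver of $\Gamma$, with a $2$-cell attached for each polygon, is homotopy equivalent to $\Sigma$. A class in $T=H^1(\Sigma,\Bbbk^\times)$ is therefore given by scalars $\chi(a)$ whose product around every polygon is $1$. As in [O25, Section 10.1], the **rescaling** $a\mapsto\chi(a)a$ is a strict automorphism of $\mathcal F(\Gamma)$.

Coboundaries give inner automorphisms. Conversely, an inner automorphism acts on $J/J^2$ by a coboundary. Hence $T$ embeds into the derived Picard group. It fixes every $X_\gamma$, since each cocycle becomes a coboundary on the universal cover.

### 6.2. Punctured surfaces

The next argument uses only a vanishing of Hochschild cohomology, compare [Bo, BK].

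**Proposition 6.1.** *Let $\Sigma$ be punctured. Let $F$ be an $A_\infty$-automorphism of $\mathcal F(\Gamma)$ which fixes the objects and satisfies $F^1(a)=\chi(a)a$ for scalars $\chi(a)$. Then the class of $F$ lies in $T$.*

*Proof.* Evaluate the $A_\infty$-functor equation on the corners $a_3,a_2,a_1$ of a triangle, and reduce modulo $J$. This gives $\chi(a_1)\chi(a_2)\chi(a_3)=1$. So $\chi$ is a cocycle, and we may assume $F^1=\mathrm{id}$.

There are no degenerating or unmarked components, and every cyclic anti-path has even $\|c\|$. By Lemma 5.2, the Hochschild cohomology of $A$ vanishes in degree $1$ and each arity $n\ge2$.

For each Hochschild cochain $H$ of degree $0$ and positive arities, there is a unique functor $F_H$ homotopic to $F$ via $H$ [Se, Section 1h]. Suppose that $F_H$ agrees with the identity in arities less than $n$, where $n\geq 2$. Then $F_H^n$ is a Hochschild cocycle of $A$, and hence a coboundary.

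Since $\mathcal F(\Gamma)$ is minimal, changing $H$ in arity $n-1$ leaves the lower arities of $F_H$ unchanged, and changes $F_H^n$ by the corresponding coboundary. Inductively we obtain $H$ with $F_H=\mathrm{id}$. Homotopic functors are isomorphic. ∎

### 6.3. Twisting cochains

For the rest of this section $\Sigma$ is not punctured, so $\mathcal F(\Gamma)=A$. Let $\Omega$ be the free graded category with a generator $[p]$ of degree $1-\|p\|$, parallel to $p$, for each non-trivial anti-path $p$. Its differential is determined by
$$d\Theta+\Theta^2=0,\qquad\Theta=\sum_pp^*\otimes[p].$$

Define $\rho\colon\Omega\to A$ by $[a]\mapsto a$ for arrows and $[p]\mapsto0$ for longer anti-paths. This is the cobar resolution. It is a quasi-isomorphism because the summand belonging to a word containing $r$ relations is a tensor product of $r$ acyclic two-term complexes.

A dg functor $\psi\colon\Omega\to A$ which fixes the objects is the same as a **twisting cochain** $\tau=(1\otimes\psi)\Theta$. This is an element of $E$ of degree $1$ with $\tau^2=0$ and no component with $n=0$. As $\Omega$ is cofibrant, every element of $\operatorname{DPic}(A)$ which fixes the objects of $\Gamma$ arises in this way.

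The standard resolution of the diagonal bimodule of a free category identifies the derived morphism complex between the bimodules of $\tau$ and $\tau'$ with $E$, equipped with the differential $x\mapsto\tau'x-(-1)^{|x|}x\tau$. A closed morphism is a quasi-isomorphism exactly when its component with $n=0$ is invertible. Hence **two twisting cochains give isomorphic bimodules if and only if they are conjugate by a unit of $E$ of degree zero.**

Let $U=\Bbbk^d\times\operatorname{Aut}_1(\Bbbk[[t]])^u$. Write its elements as $x=(\lambda,\varphi)$, with coordinates $\lambda_B$ and
$$\varphi_C(t)=t\,v_C(t),\qquad v_C(t)=1+\sum_{r\ge1}v_{C,r}t^r.$$
Let $\varphi$ act on $\hat A^!$ by $a_C^*\mapsto v_C(t_C)a_C^*$, fixing all other arrows. Then $\varphi(t_C)=t_Cv_C(t_C)$, which shows that this is a group action. Define
$$\tau_x=(\varphi\otimes1)\xi+\sum_B\lambda_B(p_B,q_B)=\xi+\sum_B\lambda_B(p_B,q_B)+\sum_{C,r}v_{C,r}\,t_C^ra_C^*\otimes a_C.\tag{6.1}$$

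**Proposition 6.2.** *Each $\tau_x$ is a twisting cochain and defines an element $G_x\in\operatorname{DPic}(A)$. These elements and the rescalings generate a subgroup isomorphic to $U\rtimes T$. For a suitable orientation of $\partial\Sigma$, a class $\chi\in T$ acts by $\lambda_B\mapsto\chi(B)\lambda_B$ and $v_{C,r}\mapsto\chi(C)^rv_{C,r}$.*

*Proof.* Let $\tilde q_B\in\Omega$ be the product of the generators $[a]$ along $q_B$. It is closed, and $p_B^*$ is annihilated by all arrows. Hence
$$(\varphi\otimes1)\Theta+\sum_B\lambda_B\,p_B^*\otimes\tilde q_B$$
satisfies the same equation as $\Theta$. It therefore equals $(1\otimes\psi_x)\Theta$ for a dg endofunctor $\psi_x$ of $\Omega$.

The functor $\rho\psi_x$ has twisting cochain $\tau_x$. On cohomology, $\psi_x$ induces one of the automorphisms $\theta_\lambda$. So it defines an element $G_x\in\operatorname{DPic}(A)$.

The automorphisms $\theta_\lambda$ fix all $q_B$, and the $\varphi$ fix all $p_B^*$. For $y=(\lambda',\varphi')$, the twisting cochain of $\rho\psi_x\psi_y$ is therefore
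$$(\varphi'\otimes1)\tau_x+\sum_B\lambda'_B(p_B,q_B)=\tau_{yx}.$$
Thus $x\mapsto G_x^{-1}$ is a homomorphism. Conjugation by a rescaling multiplies the coefficient of a pair $(p,q)$ by $\chi(q)/\chi(p)$, which gives the stated action.

It remains to show that $G_x\in T$ implies $x=1$. Suppose that
$$\tau_xg=g\sum_a\chi(a)(a,a)$$
for a unit $g$ of degree zero. The pair $(p_B,q_B)$ is neither left nor right closed. So its coefficient on the right is zero. Its coefficient on the left is $\lambda_B$ times a non-zero coefficient of $g$ in $E^{0,0}$. Hence all $\lambda_B$ vanish.

Let $\bar g\in\hat A^!$ be the part of $g$ with $l=0$. The part of the equation with $l=1$ now reads $\varphi(a^*)=\chi(a)\,\bar ga^*\bar g^{-1}$. Its leading terms show that $\chi$ is a coboundary. So $\varphi$ is inner and fixes the central elements $t_C$. Thus all $v_C=1$. ∎

We identify $\mathcal N(\Sigma)$ with this subgroup, and with $T$ in the punctured case. The next result replaces the exponential map of [O24]. The point is that (6.1) is affine-linear in the coordinates of $x$.

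**Proposition 6.3.** *Let $\tau$ be a twisting cochain which induces some $\theta_\lambda$ on cohomology. Then $\tau$ is conjugate to $\tau_x$ for some $x\in U$.*

*Proof.* Suppose that $\tau$ and $\tau_x$ agree on anti-paths of length less than $n$. By hypothesis, this holds for $n=2$ and some $x$. Let $\zeta\in\bigoplus_lE^{n,l}$ be the leading term of $\tau-\tau_x$. Both cochains square to zero, and the $p_B^*$ annihilate all arrows. Hence $\partial\zeta=0$.

We claim that no pair $(c,\mathrm{id})$ with $c$ cyclic occurs in $\zeta$. The part $\bar\tau\in\hat A^!$ of $\tau$ with $l=0$ squares to zero. Its terms of length less than $n$ are multiples of the $p_B^*$, and do not contribute to the square. So if $(c,\mathrm{id})$ has coefficient $\nu$ in $\zeta$, then $(c^*)^2\neq0$ has coefficient $\nu^2$ in $\bar\tau^2$. Thus $\nu=0$. This disposes of the additional Hochschild classes in characteristic $2$.

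By Lemma 5.2, $\zeta$ is the sum of a coboundary $\partial g$, with $g\in\bigoplus_lE^{n-1,l}$, and of elements of types (1) and (2). Conjugating $\tau$ by $1+g$ removes the coboundary. By (6.1), the remainder is absorbed by changing coordinates of $x$, and this affects $\tau_x$ only in length $n$.

The two cochains now agree in lengths up to $n$. Each coordinate of $x$ is changed at most once, and the product of the conjugating units converges in $E$. ∎

**Lemma 6.4.** *Every $G_y$ with $y\in U$ fixes the isomorphism class of every rigid graded arc.*

*Proof.* Let $K/\Bbbk$ be a field extension and $x\in U(K)$. By Proposition 2.3 over $K$, the element $G_x$ induces a permutation $\sigma(x)$ of the rigid graded arcs. The functors $\psi_x$ and the objects $X_\gamma$ are compatible with extension of scalars. So $\sigma(x)$ is unchanged under $\Bbbk$-embeddings $K\to K'$.

Take $x$ whose coordinates are independent indeterminates, and let $K$ be the field they generate. Multiplication by $y$ is a unitriangular polynomial substitution of the coordinates. Hence $xy$ is the image of $x$ under a $\Bbbk$-automorphism of $K$. It follows that $\sigma(x)=\sigma(xy)=\sigma(y)\sigma(x)$, so $\sigma(y)$ is the identity. ∎

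## 7. The derived Picard groups

### 7.1. Proof of Theorem A

Let $\Gamma$ be adapted and let $F\in\operatorname{DPic}(\operatorname{Fuk}(\Sigma))$. By Propositions 3.3 and 4.1, after composing $F$ with a mapping class we have $F(X_\gamma)\cong X_\gamma$ for all $\gamma\in\Gamma$. A choice of such isomorphisms represents $F$ by an $A_\infty$-automorphism of $\mathcal F(\Gamma)$ which fixes the objects. Changing the choice changes $F^1$ by an arbitrary inner automorphism.

By Lemma 3.1(2), $F^1$ permutes the arrows, up to scalars and modulo $J^2$. In an adapted system either all faces are polygons or none is, so Lemma 3.2 realises this permutation by a mapping class. Composing with its inverse and using Proposition 4.1, we obtain $F^1(a)\in\chi(a)a+J^2$ for scalars $\chi(a)$. By Proposition 5.3, we may assume that $F^1$ is the map $a\mapsto\chi(a)a$ followed by some $\theta_\lambda$.

If $\Sigma$ is punctured, then $F\in T$ by Proposition 6.1. Otherwise $\chi$ defines an element of $T$, and Proposition 6.3 gives $F\chi^{-1}=G_x$ for some $x\in U$. Thus
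$$\operatorname{DPic}(\operatorname{Fuk}(\Sigma))=\alpha(\operatorname{MCG}_{\mathrm{gr}}(\Sigma))\cdot\mathcal N(\Sigma).$$

By Proposition 2.3, the derived Picard group acts on the set of rigid graded arcs. The subgroup $\mathcal N(\Sigma)$ acts trivially, by Section 6.1 and Lemma 6.4. The graded mapping class group acts faithfully, by Lemma 4.2. Hence $\mathcal N(\Sigma)$ is exactly the kernel of this action, and $\alpha$ is an isomorphism onto a complement. This proves Theorem A. Corollary B is a special case. ∎

### 7.2. The exceptional surfaces

**Proposition 7.1.** *Over any field, the derived Picard groups of the exceptional surfaces are as follows, where $\operatorname{Fuk}(\Sigma)\simeq\operatorname{Perf}(A)$.*

| | Surface | $A$ | $\operatorname{DPic}(A)$ |
|---|---|---|---|
| 1 | disc with two marked intervals | $\Bbbk$ | $\mathbb Z$ |
| 2 | annulus: degenerating and puncture | $\Bbbk[x]$, $\deg x=0$ | $(\Bbbk\rtimes\Bbbk^\times)\times\mathbb Z$ |
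| 3 | annulus: two punctures, $\omega=0$ | $\Bbbk[x^{\pm1}]$, $\deg x=0$ | $(\Bbbk^\times\rtimes\mathbb Z/2)\times\mathbb Z$ |
| 4 | annulus: two punctures, $\omega\neq0$ | $\Bbbk[x^{\pm1}]$, $\deg x=\omega$ | $\Bbbk^\times\times\mathbb Z/\omega$ |
| 5 | annulus: both degenerating | Kronecker algebra | $\operatorname{PGL}_2(\Bbbk)\times\mathbb Z^2$ |
| 6 | annulus: degenerating and unmarked | $\Bbbk[\varepsilon]/(\varepsilon^2)$, $\deg\varepsilon=1$ | $\operatorname{Aut}(\Bbbk[[t]])\times\mathbb Z$ |

*Proof.* In cases 1–3, $A$ is an ungraded principal ideal domain. Its only indecomposable perfect generators are the shifts of $A$. So $\operatorname{DPic}(A)=\operatorname{Aut}(A)\times\mathbb Z$.

In case 4, every indecomposable is a shift of $A$, and $A[n]\cong A$ exactly when $\omega\mid n$. Since $A$ is a derived localisation of the free algebra $\Bbbk[x]$, an element fixing $A$ is determined by the image of $x$. These elements form the group $\Bbbk^\times$ of rescalings. Multiplication by $x$ identifies $[\omega]$ with the rescaling by $(-1)^\omega$. Hence the composite of $[1]$ and the rescaling by $-1$ generates a complement $\mathbb Z/\omega$.

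Case 5 is the classical case of $D^b(\mathbb P^1)$, whose exceptional objects are the shifts of line bundles. Up to shift and twist, an equivalence fixes $\mathcal O$, and then also $\mathcal O(1)$. It is then an outer automorphism of the Kronecker algebra, that is, an element of $\operatorname{PGL}_2(\Bbbk)$.

In case 6, $\operatorname{Perf}(A)$ is the bounded derived category of $\Bbbk[[t]]$-modules of finite length. Up to shift, $A$ is the only indecomposable with two-dimensional graded endomorphism ring. The description by twisting cochains in Section 6.3 applies, with $E=\Bbbk[[t]]\otimes A$. Conjugation is trivial, and the twisting cochains are the elements $f(t)\otimes\varepsilon$ with $f\in t\Bbbk[[t]]$. They compose by substitution, and they give equivalences exactly when $f'(0)\neq0$. ∎

**Remark 7.2.** In cases 3 and 5, the mapping class exchanging the two boundary components is already contained in the first factor. It should not be counted a second time, as happens in the corresponding formulas of [O25].
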